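\documentclass{article}

\usepackage{amsmath, amsfonts, amsthm}
\usepackage[margin=1.15in]{geometry}

\newcommand{\la}{\left\langle}
\newcommand{\ra}{\right\rangle}
\newcommand{\norm}[1]{\left\lVert #1 \right\rVert}
\newcommand{\floor}[1]{\lfloor #1 \rfloor}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Law}{\operatorname{Law}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\title{Mean Field Analysis of Neural Networks:\\ A Pathwise Proof of the Law of Large Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Sirignano and Spiliopoulos proved that, when a wide one-layer neural network is trained by stochastic gradient descent, the empirical distribution of its parameters converges to the unique solution of a nonlinear evolution equation. We give a short proof of their theorem under its original assumptions. Networks of all widths are written as one recursion in the space $L^1(0,1)$, and a single deterministic inequality shows both that they form a Cauchy sequence and that the limit solves the equation. Probability enters only through the classical strong law of large numbers for the data and the initialization. No tightness, martingale, concentration or fixed point argument is used. The convergence obtained is almost sure and uniform in time in the Wasserstein distance, and it also holds for dependent data.
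\end{abstract}

\section{Introduction}

Wide neural networks are often studied through the distribution of their parameters. In the mean field scaling, this distribution evolves during training according to a deterministic partial differential equation. That description was developed in 2018 in \cite{ChizatBach}, \cite{MMN}, \cite{RVE} and \cite{SS}. The law of large numbers of Sirignano and Spiliopoulos \cite{SS} justifies it for stochastic gradient descent (SGD) under weak hypotheses: the data have only four moments, and the outer weights are unbounded, so the dynamics are not globally Lipschitz. This paper gives a simpler proof of that theorem.

Two methods of proof are in use. The first is weak convergence analysis, as in \cite{SS} and, for mini-batch and noisy SGD with bounded neurons, in \cite{DGMN}. One proves relative compactness in a Skorokhod space, identifies the limit points by a martingale estimate, and proves uniqueness for the limit equation. The second is the coupling method of \cite{Sznitman}, applied to SGD in \cite{MMN} and \cite{MMM}. One solves the limit equation by a fixed point argument and compares SGD with independent copies of the limit, using concentration inequalities. This is the most direct earlier route that we know of, and it gives rates. However, \cite{MMM} assumes bounded labels, sub-Gaussian gradients and bounded initial outer weights. Unbounded initial weights are reached in \cite{NguyenPham} through an additional truncation; see also \cite{PPP} for gradient flows with sub-Gaussian initialization.

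Both methods need a separate argument to produce the limit, and both need a probabilistic estimate along the trajectory. Our proof needs neither. We fix the sample and show that the networks themselves form a Cauchy sequence. The inequality which shows this also identifies the limit.

The ingredients have earlier sources. Describing a network by a function on a fixed probability space is the Lagrangian viewpoint of \cite{EW} and \cite{NguyenPham}; stochastic Euler schemes for dissipative fields are studied from this viewpoint in \cite{CSS}. Treating the mean field limit as continuity in the initial distribution goes back at least to \cite{Dobrushin}. Freezing the state over a short block of iterations is the ODE method of stochastic approximation \cite{KushnerClark}. Trading a large Lipschitz constant against an exponential tail is taken from \cite{BCC}, and it leads to Osgood's uniqueness criterion, whose use for proving the Cauchy property is classical (see Chapter 3 of \cite{BCD}). Our contribution is the combination of these ideas in Lemmas \ref{L:Block} and \ref{L:Cauchy}.

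We now describe the model. A hidden unit with parameter $z=(c,w)\in\R^{1+d}$ has output $\phi(z,x)=c\,\sigma(w\cdot x)$, and $\nabla$ always denotes the gradient in $z$. Write $\la f,\mu\ra=\int f\,d\mu$ and $g_\mu(x)=\la\phi(\cdot,x),\mu\ra$. Given data $\xi_k=(x_k,y_k)\in\R^{d}\times\R$ and a learning rate $\alpha>0$, a network with $N$ units is trained by
\begin{equation}\label{Eq:SGD}
z^i_{k+1}=z^i_k+\frac{\alpha}{N}\big(y_k-g_{\nu^N_k}(x_k)\big)\nabla\phi(z^i_k,x_k),
\qquad
\nu^N_k=\frac1N\sum_{i=1}^N\delta_{z^i_k}.
\end{equation}
Fix $T<\infty$ and set $\mu^N_t=\nu^N_{\floor{Nt}}$ for $t\in[0,T]$. This is a path in the Skorokhod space $D_E([0,T])$, where $E$ is the space of probability measures on $\R^{1+d}$ with the weak topology.

For a data distribution $\pi$ and an initial distribution $\bar\mu_0$, the measure evolution equation of \cite{SS} reads
\begin{equation}\label{Eq:Evolution}
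\begin{gathered}
\la f,\mu_t\ra=\la f,\bar\mu_0\ra+\int_0^t\la v_{\mu_s}\cdot\nabla f,\mu_s\ra ds,\\
\text{where}\quad v_\mu(z)=\alpha\int\big(y-g_\mu(x)\big)\nabla\phi(z,x)\,\pi(dx,dy).
\end{gathered}
\end{equation}
By a \emph{solution} we mean a measurable path $\mu:[0,T]\to E$ with $\int_0^T\la|c|,\mu_t\ra dt<\infty$ which satisfies (\ref{Eq:Evolution}) for all $t\in[0,T]$ and $f\in C_c^\infty(\R^{1+d})$. The integrability condition gives a meaning to the velocity field. This class contains the class of paths with bounded fourth moments in which uniqueness is proved in \cite{SS}.

The following hypotheses are those of \cite{SS}. As in the proofs there, $C_b^2$ means that a function and its first two derivatives are continuous and bounded.

\begin{assumption}\label{A:Random}
\leavevmode
\begin{itemize}
\item $\sigma\in C^2_b(\R)$.
\item The $\xi_k$ are i.i.d.\ with law $\pi$, and $\la|x|^4+|y|^4,\pi\ra<\infty$.
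\item The $z^i_0$ are i.i.d.\ with law $\bar\mu_0$, and $\la e^{q|c|}+|w|^4,\bar\mu_0\ra<\infty$ for some $q>0$.
\end{itemize}
\end{assumption}

Let $W_1(\mu,\nu)$ be the Wasserstein distance, that is, the infimum of $\mathbb{E}|X-Y|$ over random vectors $X,Y$ with laws $\mu,\nu$. Our first result contains Theorem 1.2 of \cite{SS}.

\begin{theorem}\label{T:LLN}
Under Assumption \ref{A:Random}, equation (\ref{Eq:Evolution}) has exactly one solution $\bar\mu$. It is deterministic and Lipschitz in time for $W_1$, and it satisfies (\ref{Eq:Evolution}) for every $f\in C^2_b(\R^{1+d})$. Almost surely,
\begin{equation}\label{Eq:Convergence}
\lim_{N\to\infty}\ \sup_{0\le t\le T}W_1(\mu^N_t,\bar\mu_t)=0.
\end{equation}
In particular, $\mu^N$ converges to $\bar\mu$ in probability and in distribution in $D_E([0,T])$.
\end{theorem}

We deduce this from a statement about fixed sequences of data and initial parameters. Put
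\[
\Lambda(x,y)=(1+|y|)(1+|x|)^2,\qquad \pi_n=\frac1n\sum_{k=0}^{n-1}\delta_{\xi_k}.
\]

\begin{assumption}\label{A:Pathwise}
\leavevmode
\begin{itemize}
\item $\sigma\in C^2_b(\R)$.
\item $\pi_n\to\pi$ weakly, and $\la\Lambda,\pi_n\ra\to\la\Lambda,\pi\ra<\infty$.
\item $\mu^N_0\to\bar\mu_0$ weakly, $\la|z|,\mu_0^N\ra\to\la|z|,\bar\mu_0\ra<\infty$, and $\sup_N\la e^{q|c|},\mu^N_0\ra<\infty$ for some $q>0$.
\end{itemize}
\end{assumption}

\begin{theorem}\label{T:Pathwise}
Under Assumption \ref{A:Pathwise}, equation (\ref{Eq:Evolution}) has exactly one solution $\bar\mu$. It is Lipschitz in time for $W_1$, it satisfies (\ref{Eq:Evolution}) for every $f\in C^1(\R^{1+d})$ with bounded gradient, and (\ref{Eq:Convergence}) holds.
\end{theorem}

The propagation of chaos proved in \cite{SS} follows in the usual way.

\begin{corollary}\label{C:Chaos}
Let Assumption \ref{A:Random} hold, with the data independent of the initialization. Then, for $t\in[0,T]$ and bounded continuous $f_1,\dots,f_m$,
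\[
\lim_{N\to\infty}\mathbb{E}\prod_{j=1}^m f_j\big(z^j_{\floor{Nt}}\big)=\prod_{j=1}^m\la f_j,\bar\mu_t\ra.
\]
\end{corollary}

\subsection{Insights from the Pathwise Statement}

\begin{itemize}
\item The limit depends on the data only through their long-run frequencies. Theorem \ref{T:Pathwise} applies to stationary ergodic data with $\la\Lambda,\pi\ra<\infty$, by Birkhoff's theorem. It also applies to repeated passes through a fixed finite dataset, in any order within each pass; $\pi$ is then the uniform distribution on the dataset.
\item In Theorem \ref{T:LLN}, three moments of the data and one moment of $w^i_0$ would suffice. The data may also depend on the initialization.
\item Unlike the coupling method, the argument as given yields no rate of convergence.
\end{itemize}

\subsection{Overview of the Proof}

Section \ref{S:Bounds} rewrites (\ref{Eq:SGD}) as a recursion in $L^1$ and estimates its vector field. Section \ref{S:Limit} proves that the recursions converge and that their limit solves (\ref{Eq:Evolution}). Section \ref{S:Uniqueness} shows that there is no other solution. Assumption \ref{A:Pathwise} is in force in these three sections, and nothing in them is random. Section \ref{S:Main} applies the strong law of large numbers, and Section \ref{S:Conclusion} concludes.

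\section{A-priori Bounds}\label{S:Bounds}

Let $L=L^1((0,1);\R^{1+d})$, and let $\norm{\cdot}$ denote the $L^1(0,1)$ norm of a scalar or vector function. For $Z=(c,w)\in L$, let $\Law(Z)$ be the image of Lebesgue measure under $Z$, and write $g_Z=g_{\Law(Z)}$. Note that $W_1(\Law(Z),\Law(Y))\le\norm{Z-Y}$. For $\xi=(x,y)$ and $u\in(0,1)$, define
\begin{align*}
F(Z,\xi)(u)&=\alpha\big(y-g_Z(x)\big)\nabla\phi(Z(u),x),\\
\bar F(Z)(u)&=\int F(Z,\xi)(u)\,\pi(d\xi)=v_{\Law(Z)}(Z(u)).
\end{align*}

By Skorokhod's representation theorem \cite[Section 8.5]{Bogachev}, a weakly convergent sequence of laws on $\R^{1+d}$ is realized by an almost everywhere convergent sequence of functions on $(0,1)$. Thus there are $Z^N_0$ and $Z_0$ with laws $\mu^N_0$ and $\bar\mu_0$ such that $Z_0^N\to Z_0$ almost everywhere. Since $\norm{Z_0^N}\to\norm{Z_0}$, Scheff\'e's lemma gives $\norm{Z^N_0-Z_0}\to0$. Define
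\begin{equation}\label{Eq:Lift}
Z^N_{(k+1)/N}=Z^N_{k/N}+\frac1N F(Z^N_{k/N},\xi_k),\qquad Z^N_t=Z^N_{\floor{Nt}/N}.
\end{equation}
If $Z^N_{k/N}$ has law $\nu^N_k$, then (\ref{Eq:SGD}) and (\ref{Eq:Lift}) apply the same map of $\R^{1+d}$ at step $k$. By induction,
\[
\Law(Z^N_t)=\mu^N_t .
\]

We work in the sets
\[
\K_M=\big\{(c,w)\in L:\ \lVert e^{q|c|}\rVert\le M\big\},
\]
which are closed in $L$ by Fatou's lemma. Below, $C$ is a positive constant which may change between occurrences. It may depend on $\alpha$, $T$, $M$ and the objects in Assumption \ref{A:Pathwise}, but not on $N$, $t$, $h$, $R$, $\xi$, $u$ or the choice of elements of $\K_M$.

\begin{lemma}\label{L:Apriori}
There is $M<\infty$ such that $Z^N_t\in\K_M$ for all $N$ and all $t\in[0,T]$.
\end{lemma}

\begin{proof}
Fix $N$, let $c_k$ be the first component of $Z^N_{k/N}$, and put
\[
a_k=1+\norm{c_0}+\sup_u|c_k(u)-c_0(u)|.
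\]
Since $\sigma$ is bounded, $|c_{k+1}-c_k|\le C(|y_k|+\norm{c_k})/N\le C\Lambda(\xi_k)a_k/N$ at every $u$. Hence $a_{k+1}\le a_k(1+C\Lambda(\xi_k)/N)$, and for $k\le NT$,
\[
a_k\le(1+\norm{c_0})\exp\Big(CT\sup_n\la\Lambda,\pi_n\ra\Big).
\]
The right side is at most a constant $A$ independent of $N$. Thus $|c_k|\le|c_0|+A$, and we may take $M=e^{qA}\sup_N\la e^{q|c|},\mu^N_0\ra$.
\end{proof}

The next lemma replaces the missing Lipschitz condition.

\begin{lemma}\label{L:Field}
Let $M<\infty$. For $Z=(c,w)$ and $Y$ in $\K_M$, and for all $R\ge1$,
\begin{align}
|F(Z,\xi)|&\le C\Lambda(\xi)(1+|c|),\qquad\text{and hence}\quad\norm{F(Z,\xi)}\le C\Lambda(\xi),\label{Eq:Size}\\
\norm{F(Z,\xi)-F(Y,\xi)}&\le C\Lambda(\xi)\big(R\norm{Z-Y}+e^{-R}\big).\label{Eq:LogLip}
\end{align}
The same bounds hold for $\bar F$, without the factor $\Lambda(\xi)$.
\end{lemma}

\begin{proof}
Because $\sigma\in C_b^2$, the derivatives of $\phi$ in $z$ satisfy
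\begin{equation}\label{Eq:Phi}
|\nabla^j\phi(z,x)|\le C(1+|x|)^j(1+|c|),\qquad j=0,1,2.
\end{equation}
In particular $|y-g_Z(x)|\le C(1+|y|)$ on $\K_M$, and (\ref{Eq:Size}) follows.

Write $Y=(c',w')$, and set $K=1+\max(|c|,|c'|)$ and $\delta=\min(1,|Z-Y|)$. Then $\lVert e^{qK}\rVert\le2e^qM$. Using (\ref{Eq:Phi}) with the mean value theorem where $|Z-Y|\le1$, and with the triangle inequality elsewhere, we get
\[
|\nabla^j\phi(Z,x)-\nabla^j\phi(Y,x)|\le C(1+|x|)^{j+1}K\delta,\qquad j=0,1.
\]
The case $j=0$ gives $|g_Z(x)-g_Y(x)|\le C(1+|x|)\norm{K\delta}$. Therefore both terms in
\[
F(Z,\xi)-F(Y,\xi)=\alpha\big(y-g_Z(x)\big)\big(\nabla\phi(Z,x)-\nabla\phi(Y,x)\big)+\alpha\big(g_Y(x)-g_Z(x)\big)\nabla\phi(Y,x)
\]
have norm at most $C\Lambda(\xi)\norm{K\delta}$. Where $qK/2>R$, we have $qK/2\le e^{qK/2}\le e^{qK-R}$. So at every point,
\[
K\delta\le\frac2q\big(R|Z-Y|+e^{qK-R}\big).
\]
Integrating in $u$ proves (\ref{Eq:LogLip}). Integrating against $\pi$ gives the bounds for $\bar F$.
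\end{proof}

We use (\ref{Eq:LogLip}) through the following form of Osgood's criterion.

\begin{lemma}\label{L:Osgood}
Let $D:[0,T]\to[0,\infty)$ be Lipschitz with $D(0)=0$. Suppose that for all $t<T$ and $R\ge1$,
\[
D(t+h)\le D(t)+Ch\big(RD(t)+e^{-R}\big)+o(h)\qquad\text{as }h\downarrow0.
\]
Then $D\equiv0$.
\end{lemma}

\begin{proof}
We have $D'\le C(RD+e^{-R})$ almost everywhere. If $D(t_0)=0$ and $0\le t-t_0\le1/C$, Gronwall's inequality gives $D(t)\le R^{-1}e^{-R}e^{CR(t-t_0)}\le1/R$. Letting $R\to\infty$ shows that $D(t)=0$. Finitely many such intervals cover $[0,T]$.
\end{proof}

\section{Convergence and Identification of the Limit}\label{S:Limit}

Fix $M$ as in Lemma \ref{L:Apriori}. For $0\le t<t+h\le T$, let $I_N$ be the set of integers $k$ with $\floor{Nt}\le k<\floor{N(t+h)}$. If $\psi$ is continuous and $|\psi|\le b\Lambda$ for some constant $b$, then
\begin{equation}\label{Eq:Average}
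\lim_{N\to\infty}\frac1N\sum_{k\in I_N}\psi(\xi_k)=h\la\psi,\pi\ra.
\end{equation}
Indeed, the portmanteau theorem applied to the nonnegative functions $b\Lambda\pm\psi$ gives $\la\psi,\pi_n\ra\to\la\psi,\pi\ra$. The sum in (\ref{Eq:Average}) is the difference of the values of $n\la\psi,\pi_n\ra$ at $n=\floor{N(t+h)}$ and $n=\floor{Nt}$.

The main estimate says that, over a short time, all wide networks near a point $Y$ move with nearly the same velocity $\bar F(Y)$.

\begin{lemma}\label{L:Block}
For $0\le t<t+h\le T$, $Y\in\K_M$ and $R\ge1$,
\begin{align}
\limsup_{N\to\infty}\sup_{t\le s\le t+h}\norm{Z^N_s-Z^N_t}&\le Ch,\label{Eq:Time}\\
\limsup_{N\to\infty}\norm{Z^N_{t+h}-Z^N_t-h\bar F(Y)}&\le Ch\Big(Rh+R\limsup_{N\to\infty}\norm{Z^N_t-Y}+e^{-R}\Big).\label{Eq:Block}
\end{align}
\end{lemma}

\begin{proof}
By (\ref{Eq:Lift}) and (\ref{Eq:Size}), the supremum in (\ref{Eq:Time}) is at most $\frac CN\sum_{k\in I_N}\Lambda(\xi_k)$. So (\ref{Eq:Time}) follows from (\ref{Eq:Average}). Next, write
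\begin{align*}
Z^N_{t+h}-Z^N_t-h\bar F(Y)
&=\frac1N\sum_{k\in I_N}\big(F(Z^N_{k/N},\xi_k)-F(Y,\xi_k)\big)\\
&\quad+\Big(\frac1N\sum_{k\in I_N}F(Y,\xi_k)-h\bar F(Y)\Big).
\end{align*}
For $k\in I_N$, we have $Z^N_{k/N}=Z^N_s$ with $s=\max(t,k/N)\in[t,t+h]$. By (\ref{Eq:LogLip}), the first term therefore has norm at most
\[
\frac CN\sum_{k\in I_N}\Lambda(\xi_k)\Big(R\sup_{t\le s\le t+h}\norm{Z^N_s-Z^N_t}+R\norm{Z^N_t-Y}+e^{-R}\Big).
\]
By (\ref{Eq:Average}) and (\ref{Eq:Time}), the upper limit of this is bounded as in (\ref{Eq:Block}).

For the second term, write $Y=(c,w)$. For each $u$, the function $\xi\mapsto F(Y,\xi)(u)$ is continuous and is bounded by $C\Lambda(\xi)(1+|c(u)|)$. So the second term tends to zero at each $u$ by (\ref{Eq:Average}), and it is dominated by $C(1+|c|)$. Hence it tends to zero in $L$.
\end{proof}

We apply (\ref{Eq:Block}) twice: first with $Y$ a wide network, and then with $Y$ the limit.

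\begin{lemma}\label{L:Cauchy}
There is a Lipschitz curve $t\mapsto Z_t$ in $\K_M$, starting at $Z_0$, such that $\sup_{t\le T}\norm{Z^N_t-Z_t}\to0$. For every $t<T$,
\begin{equation}\label{Eq:ODE}
\norm{Z_{t+h}-Z_t-h\bar F(Z_t)}=o(h)\qquad\text{as }h\downarrow0.
\end{equation}
\end{lemma}

\begin{proof}
Define
\[
D(t)=\lim_{n\to\infty}\ \sup_{N,N'\ge n}\lVert Z^N_t-Z^{N'}_t\rVert.
\]
Then $D(0)=0$, and (\ref{Eq:Time}) shows that $D$ is finite and Lipschitz. Given $t$ and $h$, take $Y=Z^n_t$ with $n$ so large that $\norm{Z^N_t-Y}\le D(t)+h$ for all $N\ge n$. Apply (\ref{Eq:Block}) to the widths $N$ and $N'$ and subtract. The term $h\bar F(Y)$ cancels, leaving
\[
D(t+h)\le D(t)+2Ch\big(2Rh+RD(t)+e^{-R}\big).
\]
By Lemma \ref{L:Osgood}, $D\equiv0$. So for each $t$ the sequence $Z^N_t$ is Cauchy in $L$, and its limit $Z_t$ lies in the closed set $\K_M$.

By (\ref{Eq:Time}), the curve $Z$ is Lipschitz. Convergence at the points of a finite grid of mesh $h$, together with (\ref{Eq:Time}), gives $\limsup_N\sup_{t\le T}\norm{Z^N_t-Z_t}\le Ch$. Since $h$ is arbitrary, the convergence is uniform.

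Finally, (\ref{Eq:Block}) with $Y=Z_t$ bounds the left side of (\ref{Eq:ODE}) by $Ch(Rh+e^{-R})$. Divide by $h$, let $h\downarrow0$, and then let $R\to\infty$.
\end{proof}

\begin{lemma}\label{L:Identification}
The path $\bar\mu_t=\Law(Z_t)$ is a solution, and it satisfies (\ref{Eq:Evolution}) for every $f\in C^1(\R^{1+d})$ with bounded gradient.
\end{lemma}

\begin{proof}
The path is Lipschitz for $W_1$, and $\la|c|,\bar\mu_t\ra\le M/q$. The function $t\mapsto\la f,\bar\mu_t\ra=\int_0^1f(Z_t)\,du$ is Lipschitz. By (\ref{Eq:ODE}), replacing $Z_{t+h}$ by $Z_t+h\bar F(Z_t)$ changes its value at $t+h$ by $o(h)$. By dominated convergence, its right derivative is therefore
\[
\int_0^1\nabla f(Z_t)\cdot\bar F(Z_t)\,du=\la v_{\bar\mu_t}\cdot\nabla f,\bar\mu_t\ra.
\]
Integrating in time gives (\ref{Eq:Evolution}).
\end{proof}

\section{Uniqueness}\label{S:Uniqueness}

Let $\mu$ be any solution. Put $a(t)=1+\la|c|,\mu_t\ra$ and $v_t=v_{\mu_t}$, with $v_t=0$ on the null set where $a(t)=\infty$. By (\ref{Eq:Phi}) and dominated convergence, $v_t$ is $C^1$ in $z$ and
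\begin{equation}\label{Eq:Velocity}
|v_t(z)|+|\nabla v_t(z)|\le Ca(t)(1+|c|).
\end{equation}
Since $\sigma$ is bounded, the first component of $v_t$ is bounded by $Ca(t)$.

We use the textbook theorem on differentiable dependence on initial conditions, in Carath\'eodory's form \cite[Chapter 18]{Kurzweil}. If a field is measurable in $t$, is $C^1$ in $z$, and satisfies (\ref{Eq:Velocity}) with $a$ integrable, then $\dot z=v_t(z)$ has a global flow $\Phi_{s,t}$ of $C^1$ diffeomorphisms, where $\Phi_{s,t}$ carries time $s$ to time $t$. Moreover, $\Phi_{s,t}(z)$ and $\nabla\Phi_{s,t}(z)$ are continuous in $(s,t,z)$.

The next lemma is a standard fact about linear continuity equations; see \cite[Proposition 8.1.8]{AGS}. We include a proof.

\begin{lemma}\label{L:Transport}
For every $t\in[0,T]$, $\mu_t$ is the image of $\bar\mu_0$ under $\Phi_{0,t}$.
\end{lemma}

\begin{proof}
By mollification, (\ref{Eq:Evolution}) holds for all $f\in C^1_c$. It also shows that $t\mapsto\mu_t$ is weakly continuous. Fix $f\in C^1_c$ and set $f_t=f\circ\Phi_{0,t}^{-1}$. These functions are supported in a common compact set, and $t\mapsto\nabla f_t$ is continuous in the supremum norm. For $s<t$ we have $f_s=f_t\circ\Phi_{s,t}$, so the chain rule along trajectories gives
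\[
f_s-f_t=\int_s^t(v_r\cdot\nabla f_t)\circ\Phi_{s,r}\,dr.
\]
Combining this with (\ref{Eq:Evolution}) for the fixed test function $f_t$, we obtain
\[
\la f_t,\mu_t\ra-\la f_s,\mu_s\ra=\int_s^t\Big(\la v_r\cdot\nabla f_t,\mu_r\ra-\la(v_r\cdot\nabla f_t)\circ\Phi_{s,r},\mu_s\ra\Big)dr.
\]
The integrand is bounded by a constant multiple of $a(r)$. For fixed $r$, it tends to zero as $s\uparrow r$ and $t\downarrow r$, because both test functions converge uniformly to $v_r\cdot\nabla f_r$ and $\mu_s\to\mu_r$ weakly. Sum the identity over a partition of $[0,\tau]$ and let the mesh tend to zero. Dominated convergence gives $\la f\circ\Phi_{0,\tau}^{-1},\mu_\tau\ra=\la f,\bar\mu_0\ra$ for every $\tau\le T$, which is the claim.
\end{proof}

\begin{lemma}\label{L:Uniqueness}
We have $\mu_t=\bar\mu_t$ for every $t\in[0,T]$.
\end{lemma}

\begin{proof}
Set $Y_t=\Phi_{0,t}\circ Z_0$. By Lemma \ref{L:Transport}, $\Law(Y_t)=\mu_t$. The first components of $Y_t$ and $Z_0$ differ by at most $C\int_0^Ta(s)\,ds$. Together with (\ref{Eq:Velocity}), this shows that $Y_t\in L$ and that, after enlarging $M$, $Y_t\in\K_M$ for all $t$. At every $u$,
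\[
Y_t=Z_0+\int_0^tv_s(Y_s)\,ds=Z_0+\int_0^t\bar F(Y_s)\,ds.
\]
By Lemma \ref{L:Field}, $Y$ is Lipschitz in $L$ and $s\mapsto\bar F(Y_s)$ is continuous in $L$. So $Y$ satisfies (\ref{Eq:ODE}) as well. The Lipschitz function $D(t)=\norm{Y_t-Z_t}$ vanishes at $0$ and obeys
\[
D(t+h)\le D(t)+h\norm{\bar F(Y_t)-\bar F(Z_t)}+o(h)\le D(t)+Ch\big(RD(t)+e^{-R}\big)+o(h).
\]
Lemma \ref{L:Osgood} gives $Y_t=Z_t$, and hence $\mu_t=\bar\mu_t$.
\end{proof}

\section{Proof of the Main Results}\label{S:Main}

\begin{proof}[Proof of Theorem \ref{T:Pathwise}]
Lemma \ref{L:Identification} provides a solution with the stated properties, and Lemma \ref{L:Uniqueness} shows that it is the only one. Since $W_1(\mu^N_t,\bar\mu_t)\le\norm{Z^N_t-Z_t}$, Lemma \ref{L:Cauchy} gives (\ref{Eq:Convergence}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:LLN}]
We have $\Lambda\le C(1+|x|^3+|y|^3)$, so $\Lambda$ is $\pi$-integrable. Also, $|z|$ and $e^{q|c|}$ are $\bar\mu_0$-integrable. Apply the strong law of large numbers to these three functions and to countable dense families in $C_c(\R^{1+d})$. This shows that Assumption \ref{A:Pathwise} holds almost surely, so Theorem \ref{T:Pathwise} applies to almost every sample. Equation (\ref{Eq:Evolution}) does not involve the sample, so its unique solution $\bar\mu$ is deterministic. Finally, metrize $E$ by the bounded Lipschitz distance, which is at most $W_1$. The Skorokhod distance is at most the uniform distance, so (\ref{Eq:Convergence}) gives almost sure convergence in $D_E([0,T])$. Convergence in probability and in distribution follow.
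\end{proof}

\begin{proof}[Proof of Corollary \ref{C:Chaos}]
The parameters $z^1_{\floor{Nt}},\dots,z^N_{\floor{Nt}}$ are exchangeable. Expand $\prod_j\la f_j,\mu^N_t\ra$ as an average over $m$-tuples of indices. The proportion of tuples with a repeated index is $O(1/N)$, so
\[
\mathbb{E}\prod_{j=1}^m f_j\big(z^j_{\floor{Nt}}\big)=\mathbb{E}\prod_{j=1}^m\la f_j,\mu^N_t\ra+O(1/N).
\]
The result follows from (\ref{Eq:Convergence}) and bounded convergence.
\end{proof}

\section{Conclusion}\label{S:Conclusion}

The law of large numbers for one-layer networks follows from the classical strong law and a deterministic continuity property: if the empirical distributions of the initial parameters and of the data converge, with the moment conditions of Assumption \ref{A:Pathwise}, then so does the whole training trajectory. The single estimate (\ref{Eq:Block}) proves this and constructs the limit at the same time. The exponential moment of the outer weights is needed only for (\ref{Eq:LogLip}).

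\end{document}
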